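# Quantum bit commitment and the number of messages

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is known that unconditionally secure quantum bit commitment is impossible, and that the best cheating probability is $0.7392\ldots$ when communication is unlimited. We determine how this limit is approached. With $m$ messages in the commitment phase, the optimum is
$$0.7392\ldots+\frac{0.893\ldots+o(1)}{\ln^2m}.$$
Both constants have closed forms, and a similar formula holds along the whole trade-off between concealing and binding. Hence no finite protocol is optimal, and coming within $\epsilon$ of the limit takes $\exp\big((0.945\ldots+o(1))/\sqrt\epsilon\big)$ messages. For two-message protocols, including those based on anonymous states, the optimum is exactly $3/4$. An explicit three-message protocol does better. Cheating detection can reduce the second term of the trade-off by at most a factor $2-1/\sqrt2$.

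## 1 Introduction

Unconditionally secure quantum bit commitment (QBC) was ruled out by Mayers [1] and by Lo and Chau [2]. In a bit commitment, Adam hands Babe evidence of a bit $\mathsf b$ and opens it later. The evidence should conceal the bit from Babe and bind Adam to it. Quantum protocols can meet both demands in part.

Yuen [3] objected that the impossibility proof omits four kinds of protocols:

- Type 1, which test for cheating during commitment;
- Type 2, which shift registers between the parties at opening;
- Type 3, which use anonymous states supplied by Babe;
- Type 4, in which Babe questions the evidence.

He claimed that a Type 4 protocol is unconditionally secure and left Type 3 open. The claim does not stand. D'Ariano, Kretschmann, Schlingemann and Werner [4] extended the impossibility proof to such protocols; see also [5].

What remains is the quantitative question of how much security two-way communication can provide. Spekkens and Rudolph [6] and Ambainis [7] obtained cheating probability $3/4$ with one commitment message. Chailloux and Kerenidis [8] found the limit for arbitrarily many messages. We find the sharp rate of convergence to that limit.

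Section 2 recalls the known bound and Section 3 states our results. Section 4 translates protocols into point games. Section 5 treats short protocols, Section 6 proves the general lower bound, and Section 7 extends it to cheating detection. Section 8 constructs matching protocols. The appendices complete the proofs.

## 2 The impossibility proof in its optimal form

We use the definitions of [8]. The parties start in a product state and exchange finite-dimensional quantum messages in turn. On each turn an honest party may apply any quantum operation and may abort. Measurements, random numbers and classical messages are special cases.

The commitment phase has $m$ messages, and the opening phase has any finite number. If both parties are honest, nobody aborts and Babe accepts $\mathsf b$ with certainty. A dishonest party is unrestricted.

Let $P^B$ be the largest probability with which Babe can guess a uniformly random $\mathsf b$ at the end of commitment. A dishonest Adam learns which bit to open only after commitment. Let $P^A$ be the largest average of his two acceptance probabilities. Over protocols with at most $m$ commitment messages, define
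$$A_m(D)=\inf\{P^A:\ P^B\le(1+D)/2\},\qquad P_m^*=\inf\max\{P^A,P^B\}.$$

Put $\kappa=1-1/\sqrt2$. Chailloux and Kerenidis proved
$$A_m(D)\ge(1-\kappa D)^2. \tag{1}$$
They also approached this bound as $m\to\infty$, using Mochon's weak coin flipping [9] as a subroutine. Let $D_*=0.4785\ldots$ be the root in $(0,1)$ of $(1-\kappa D)^2=(1+D)/2$. Then $P_m^*$ tends to
$$P^*_\infty=(1+D_*)/2=0.7392\ldots.$$

## 3 Problems left by the optimal bound

The bound (1) does not depend on $m$. Inserting the coin flipping protocol of Qiu and Gu [12] into [8] gives $P_m^*\le P_\infty^*+O(1/\ln^2m)$. Miller's lower bound for weak coin flipping [11] shows that this subroutine must be long, but it does not exclude a short optimal commitment built in another way. We know of no earlier improvement of (1) for general $m$-message protocols.

**Theorem 1.** As $m\to\infty$, uniformly for $D$ in compact subsets of $(0,1)$,
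$$A_m(D)=(1-\kappa D)^2+\frac{C(D)+o(1)}{\ln^2m},\qquad C(D)=\pi^4\kappa^2D(1-D)(1-\kappa D).$$

In particular, no finite protocol attains (1) for $0<D<1$.

**Corollary.** $P_m^*=P_\infty^*+(K+o(1))/\ln^2m$, where
$$K=\frac{C(D_*)}{1+4\kappa(1-\kappa D_*)}=0.893\ldots.$$

*Proof.* Put $D=D_*+2k/\ln^2m$. By Theorem 1, for large $m$ the difference $A_m(D)-(1+D)/2$ is positive if $k<K$ and negative if $k>K$. ∎

**Theorem 2.** For $0\le D\le1$ we have $A_1(D)=A_2(D)=1-D/2$. Hence $P_1^*=P_2^*=3/4$. On the other hand, $P_3^*<0.74999$.

The one-message case is known [6, 7]. The possibility of explicit protocols below $3/4$ was raised in [13].

For cheating detection, let $A_m^{\rm det}(D)$ be defined like $A_m(D)$, except that Babe succeeds only if she guesses correctly and Adam has not aborted.

**Theorem 3.** For $0<D<1$,
$$\frac{C(D)}{1+\kappa}-o(1)\le\big(A_m^{\rm det}(D)-(1-\kappa D)^2\big)\ln^2m\le C(D)+o(1).$$

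These bounds survive the objection in [3] that Adam may not know Babe's parameters. Suppose she chooses secretly from a family of correct strategies. The value $P^B$ does not depend on this choice, and every finite mixture is again a correct strategy. Adam's success probability is affine in each party's strategy, and his strategies form a compact convex set [14]. The minimax theorem therefore gives one attack that achieves the lower bound against the entire family.

## 4 Framework for protocol formulation: point games

Point games were introduced by Kitaev and Mochon for coin flipping [9, 10], and the profiles below follow Miller [11]. The new ingredient in this section is the initial condition in Lemma 1, which describes an arbitrary commitment.

Write $[x,y]$ for a unit point mass. A finite signed measure $h$ on $[0,\infty)^2$ is *horizontal* if its $y$-marginal vanishes and its *profile*
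$$h_\lambda(dy)=-\int_x\frac{h(dx,dy)}{x+\lambda}$$
is a positive measure for every $\lambda>0$. *Vertical* measures are defined by exchanging $x$ and $y$.

A *game* is a sequence of probability measures $G_0,\dots,G_n$ in which every move $G_i-G_{i-1}$ is horizontal or vertical and $G_n$ is a single point. We write $E_i$ for expectation under $G_i$. We use three elementary facts and their vertical counterparts.

- **(a)** Sums of horizontal measures are horizontal. Increasing the $x$-coordinate of some mass is horizontal. So is merging mass within a row at its mean, by Jensen's inequality.
- **(b)** Suppose the support is compact and $w\ge0$ is bounded. A horizontal move does not decrease $E[w(y)x]$. If $x>0$ on the support, it does not increase $E[w(y)/x]$. These follow by letting $\lambda\to\infty$ and $\lambda\to0$.
- **(c)** Let $\varphi$ be an increasing fractional linear map with nonnegative coefficients, finite at $0$. Then $(x,y)\mapsto(\varphi(x),\psi(y))$ preserves horizontal measures for every measurable $\psi\ge0$. Indeed, $1/(\varphi(x)+\lambda)$ is a constant plus a positive multiple of some $1/(x+\lambda')$.

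**Lemma 1 (protocols give games).** Let $a:(0,\infty)\to[0,1]$ satisfy $a(y)+a(1/y)\le1$, and put
$$t(y)=\tfrac12\big(1+a(y)-a(1/y)\big)\ge a(y).$$
Take a protocol with $m$ commitment messages, and numbers $\alpha>P^A$ and $\beta>2P^B-1$. There is a finitely supported game in the open quadrant, with $m+1$ moves, that ends at $(\alpha,\beta)$ and satisfies
$$E_0[t(y)/x]\le1. \tag{2}$$
Its moves correspond to the turns of the protocol in reverse order. Adam's are vertical and Babe's are horizontal.

The proof is in Appendix A. For the converse, put $t_*(y)=1$ for $y<1$ and $t_*(y)=1/2$ for $y\ge1$.

**Lemma 2 (games give protocols).** Suppose a game has $n$ moves, the first of them vertical, and compact support in $\{x>0\}$. Suppose it ends at $(\alpha,\beta)$ and $E_0[t_*(y)/x]\le1$. Then for every $\epsilon>0$ there is a protocol with at most $n$ commitment messages, $P^A\le\alpha+\epsilon$ and $2P^B-1\le\beta+\epsilon$.

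The protocol uses the following finite-dimensional case of a theorem of Ameur [15].

> Let $P,Q$ be positive measures with finite support in $(0,\infty)$, such that $\int\frac{y}{y+\lambda}\,dP\le\int\frac{y}{y+\lambda}\,dQ$ for all $\lambda>0$. Then there is a contraction $C:\ell^2(\operatorname{supp}Q)\to\ell^2(\operatorname{supp}P)$ with $C\sqrt Q=\sqrt P$ and $C^\dagger\hat yC\le\hat y$. Here $\hat y$ is multiplication by $y$.

For a finitely supported game with positive coordinates and alternating moves, put
$$|\Omega_i\rangle=\sum_{x,y}\sqrt{G_i(x,y)}\;|y\rangle_A|x,y\rangle_M|x\rangle_B .$$

> **PROTOCOL QBC(G)**
>
> (i) The parties prepare the product state $|\Omega_n\rangle$. Adam holds $A$, Babe holds $B$, and the owner of move $n$ holds $M$.
>
> (ii) For $i=n,\dots,1$, the owner of move $i$ acts and sends $M$. For a vertical move, Adam checks that $AM$ lies in the span of the $|y\rangle|x,y\rangle$ with $G_i(x,y)>0$. Controlled on $x$, he applies the contraction for that column, writing the new $y$ in both $A$ and $M$. He aborts if the check or the contraction fails. Babe acts symmetrically.
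>
> (iii) To the last message Adam appends a qutrit. It is set to $|\mathsf b\rangle$ if $y\ge1$ and to $|2\rangle$ otherwise.
>
> (iv) Adam opens by announcing $\mathsf b$ and sending $A$. Babe tests the projector onto the honest state.

Step (ii) is the usual conversion [9, 10], and steps (iii) and (iv) follow [8]. Security is proved in Appendix B.

## 5 Two messages are no better than one: anonymous states

This section proves Theorem 2. In the basic Type 3 protocol, Babe sends a state and Adam modulates and returns it.

**Lower bound.** If the last commitment message is Babe's, move it into the opening phase. This increases neither $P^A$ nor $P^B$. Allowing empty messages, we may therefore assume that Babe sends the first of two messages.

Apply Lemma 1 with $a(y)=(1-y/2)_+$. This is allowed because $y+1/y\ge2$. The moves are horizontal, vertical and horizontal. By (2) and fact (b),
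$$1\ge E_1\frac{t(y)}x\ge E_1\frac{1-y/2}{x}\ge E_2\frac{1-y/2}{x}.$$
The last move is horizontal, so $G_2$ lies in the row $y=\beta$ and $E_2[1/x]\ge1/\alpha$. Thus $\alpha\ge1-\beta/2$.

**One message.** Put $\alpha=1-D/2$, merge $(1-D)[\alpha,0]+D[\alpha,1]$ vertically, and apply Lemma 2. This recovers the trade-off of [6, 7].

**Three messages.** Put $\alpha=0.749985$, $x_-=0.99\alpha$ and $x_+=1.01\alpha$. Start from
$$104.005\,G_0=21[x_-,0]+28[x_-,1]+24[x_+,0]+24[x_+,1]+7.005[\alpha,0].$$
Then
$$E_0\frac{t_*(y)}x=\frac{35/0.99+36/1.01+7.005}{104.005\,\alpha}<1.$$

In the first move, merge the column $x_+$ into $48[x_+,\frac12]$, and replace the column $x_-$ by $48[x_-,\frac12]+[x_-,4]$. The replacement is vertical because
$$\frac{21}\lambda+\frac{28}{\lambda+1}-\frac{48}{\lambda+\frac12}-\frac1{\lambda+4}=\frac{42}{\lambda(\lambda+\frac12)(\lambda+1)(\lambda+4)}>0.$$
In the second move, merge the row $y=\frac12$ at $x=\alpha$, and raise $[x_-,4]$ to $[\alpha,4]$. In the third, merge the remaining column at $\beta=52/104.005$.

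Both $\alpha$ and $(1+\beta)/2$ are below $0.74999$, so Lemma 2 completes the proof. ∎

## 6 Long protocols cannot be avoided: the lower bound

Near the optimum, the profile of a game must concentrate on the line $y=1+\lambda$. With only $m$ moves, its Fourier transform in $\ln\lambda$ is negligible above frequency $(\ln m)/\pi$. The following classical uncertainty inequality (see [17]) turns this conflict into a sharp bound.

**Lemma 3.** If the Fourier transform $\hat\nu(\omega)$ of a finite positive measure $\nu$ on $\mathbb R$ vanishes for $|\omega|>1$, then $\int u^2d\nu\ge\pi^2\nu(\mathbb R)$.

*Proof.* Normalize $\nu$. By continuity, $\hat\nu(\pm1)=0$. Hence the law of $u/n$ modulo $2\pi$ has as its density a nonnegative trigonometric polynomial of degree less than $n$. Fejér's inequality [16] for such polynomials states that $|\hat\nu(1/n)|\le\cos\frac\pi{n+1}$. Thus
$$\int u^2d\nu\ge2n^2\big(1-\operatorname{Re}\hat\nu(1/n)\big)\ge2n^2\Big(1-\cos\frac\pi{n+1}\Big)\longrightarrow\pi^2.\qquad∎$$

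**Proposition 4.** Consider finitely supported games in the open quadrant, indexed by $m\to\infty$, with at most $m+1$ moves and end points $(x_m,y_m)$. Put $\delta_m=x_m+y_m-1$. If
$$E_0\frac1{x+y}\le1, \tag{3}$$
then $\delta_m\ge0$. Suppose also that $G_0$ converges weakly to a probability measure $G$ on the segment $x+y=1$, and that $(x_m,y_m)$ converges to the mean of $G$. Then
$$\liminf\delta_m\ln^2m\ge\pi^4\operatorname{Var}_G(x).$$

*Proof.* Let $h$ and $v$ be the sums of the horizontal and of the vertical moves, so that $h+v=[x_m,y_m]-G_0$. Vertical moves preserve the $x$-marginal. Therefore
$$M_m(\lambda):=\sum_yh_\lambda(y)=E_0\frac1{x+\lambda}-\frac1{x_m+\lambda}\le\frac{x_m}{\lambda(x_m+\lambda)}. \tag{4}$$
Every $G_i$ has mean $x$-coordinate at most $x_m$, so
$$\sum_{x,y}|h(x,y)|\sqrt x\le2(m+1)\sqrt{x_m}. \tag{5}$$

*Step 1: two test functions.* First, $\sum_xh(x,y)\ln(x+y)=\int_y^\infty h_\lambda(y)\,d\lambda$, and similarly for $v$. By (3) and Jensen's inequality, $E_0\ln(x+y)\ge0$. Hence
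$$0\le\sum_y\int_y^\infty h_\lambda(y)\,d\lambda\le\ln(1+\delta_m)\le\delta_m. \tag{6}$$

Second, put $\ell=x+y-1$, fix $\gamma>0$, and define
$$F(x,y)=\ell-\frac{\ell^2}{x+y+\gamma\sqrt{xy}}.$$
Since $1-1/(x+y)\le F\le\ell$, we have $F(x_m,y_m)-E_0F\le\delta_m$. Stieltjes inversion gives
$$\frac1{x+y+\gamma\sqrt{xy}}=\int_0^\infty\frac{k(\lambda,y)\,d\lambda}{x+\lambda},\qquad k(\lambda,y)=\frac{\gamma\sqrt{\lambda y}}{\pi\big((y-\lambda)^2+\gamma^2\lambda y\big)}.$$
Letting $x\to\infty$ shows that $\int k\,d\lambda=1$.

With $\Delta=1+\lambda-y$, we have $\ell-\ell^2/(x+\lambda)=\Delta-\Delta^2/(x+\lambda)$. Each row of $h$ sums to zero, so
$$\mathcal E_h:=\sum_{x,y}hF=\sum_y\int_0^\infty k(\lambda,y)\,\Delta^2h_\lambda(y)\,d\lambda\ge0.$$
Since $F$ is symmetric, the same holds for $v$, and
$$\mathcal E_h+\mathcal E_v\le\delta_m. \tag{7}$$

*Step 2: a limiting measure.* Put $\sigma=(\ln m)/\pi$. Pass to a subsequence on which $\sigma^2\delta_m$ tends to its lower limit, which we may assume finite.

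Give $(\lambda,y)$ the weight $\lambda^{1/2}h_\lambda(y)\,d\lambda$. By (4) and dominated convergence, the $\lambda$-marginals converge in $L^1$ to $\lambda^{1/2}M(\lambda)\,d\lambda$, where
$$M(\lambda)=E_G\frac1{x+\lambda}-\frac1{E_Gx+\lambda}.$$
Let $\nu_m$ be the image of the part $y>1$ under the change of variable $u=\sigma\ln\big((y-1)/\lambda\big)$.

Restrict $\lambda$ to a compact interval in $(0,\infty)$. By (6), the weight of $\{y<\lambda\}$ tends to zero. For $y\ge\lambda$, the function $k\Delta^2$ is at least a positive constant times $\min(\Delta^2,1)$. By (7), the weight of $\{|\Delta|>U/\sigma\}$ is therefore $O(U^{-2})+o(1)$. On the complementary set, $y>1$ and $|u|=O(U)$ for large $m$.

Thus the $\nu_m$ are tight and the discarded weight tends to zero. A subsequence converges weakly to a measure $\nu(d\lambda,du)$ whose $\lambda$-marginal is $\lambda^{1/2}M(\lambda)\,d\lambda$.

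*Step 3: vanishing at high frequency.* For $0<\operatorname{Re}z<1$,
$$\int_0^\infty\lambda^zh_\lambda(y)\,d\lambda=\sum_xh(x,y)\int_0^\infty\frac{x\lambda^{z-1}}{x+\lambda}\,d\lambda=\frac\pi{\sin\pi z}\sum_xh(x,y)\,x^z.$$
Take $z=\frac12+i(\xi+\omega\sigma)$ with $\xi,\omega$ real. Then (5) gives
$$\Big|\int\lambda^{i\xi}e^{-i\omega u}d\nu_m\Big|\le\frac{2\pi(m+1)\sqrt{x_m}}{\cosh\pi(\xi+\omega\sigma)}=O(m^{1-|\omega|}).$$
So $\int\lambda^{i\xi}e^{-i\omega u}d\nu=0$ for all $\xi$ whenever $|\omega|>1$.

By uniqueness of Fourier transforms in $\ln\lambda$, we may replace $\lambda^{i\xi}$ by any bounded function $\phi(\lambda)$. Lemma 3 now yields
$$\int\phi(\lambda)\,u^2d\nu\ge\pi^2\int\phi(\lambda)\,\lambda^{1/2}M(\lambda)\,d\lambda \tag{8}$$
for bounded $\phi\ge0$. Monotone convergence extends this to all measurable $\phi\ge0$.

*Step 4: the constant.* As functions of $(\lambda,u)$, the nonnegative quantities $\sigma^2k\Delta^2$ converge locally uniformly to $k(\lambda,1+\lambda)\lambda^2u^2$. By weak convergence and (8),
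$$\liminf\sigma^2\mathcal E_h\ge\pi^2\int_0^\infty\lambda^2k(\lambda,1+\lambda)M(\lambda)\,d\lambda.$$
Now $\lambda^3M(\lambda)\to\operatorname{Var}_G(x)$ as $\lambda\to\infty$. Substitute $\lambda=r/\gamma$ and let $\gamma\to0$. By Fatou's lemma, the lower limit of the integral is at least
$$\operatorname{Var}_G(x)\int_0^\infty\frac{dr}{\pi(1+r^2)}=\tfrac12\operatorname{Var}_G(x).$$
The vertical moves contribute equally, since $\operatorname{Var}_G(y)=\operatorname{Var}_G(x)$. Using (7) for each $\gamma$, we obtain $\lim\sigma^2\delta_m\ge\pi^2\operatorname{Var}_G(x)$. ∎

**Proof of the lower bound in Theorem 1.** Take $a(y)=(1-\kappa y)_+^2$. We first check that $a(y)+a(1/y)\le1$, with equality on $(0,\infty)$ only at $y=1$.

This is clear outside $[\kappa,1/\kappa]$. Inside, the sum is $2-2\kappa s+\kappa^2(s^2-2)$ with $s=y+1/y$. This function of $s$ is convex, equals $1$ at $s=2$, and is less than $1$ at $s=\kappa+1/\kappa$, which proves the claim. Thus the function $t$ of Lemma 1 extends continuously to $0$, and $t(y)>a(y)$ except at $y=0$ and $y=1$.

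Let $D_m\to D\in(0,1)$. Apply Lemma 1 to nearly optimal protocols, with $\alpha=A_m(D_m)+1/m$ and $\beta=D_m+1/m$. Put $c=1-\kappa\beta$ and rescale by $\tilde x=x/c$, $\tilde y=\kappa y$. Then
$$E_0[t/\tilde x]\le c,\qquad E_0\tilde x\le\alpha/c,\qquad E_0\tilde y\le\kappa\beta,\qquad\delta_m=(\alpha-c^2)/c.$$
We have
$$\frac1{\tilde x+\tilde y}\le\tilde y+\frac{(1-\tilde y)_+^2}{\tilde x}\le\tilde y+\frac t{\tilde x}.$$
The first inequality is Cauchy–Schwarz when $\tilde y\le1$ and is trivial otherwise. Taking expectations proves (3), because $\kappa\beta+c=1$.

It suffices to consider subsequences with $\delta_m\to0$. To identify the limit of $G_0$, put
$$J=\tilde x+\frac t{\tilde x}+2\tilde y-2=\frac{(\tilde x-\sqrt t)^2}{\tilde x}+2\big(\sqrt t-1+\tilde y\big)\ge0.$$
The bounds above give
$$E_0J+2(\kappa\beta-E_0\tilde y)\le\delta_m.$$
Hence $E_0J\to0$ and $E_0\tilde y\to\kappa D$.

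The function $J$ has compact sublevel sets in the closed quadrant and vanishes only at $(1,0)$ and $(1-\kappa,\kappa)$. Also $\tilde y\le J$ when $\tilde y\ge2$, so distant mass does not affect the limiting mean. Therefore the rescaled $G_0$ converges weakly to
$$G=(1-D)[1,0]+D[1-\kappa,\kappa],$$
and the end points converge to its mean. Since $\operatorname{Var}_G(\tilde x)=\kappa^2D(1-D)$, Proposition 4 gives $\liminf(\alpha-c^2)\ln^2m\ge C(D)$. Allowing $D_m$ to vary proves uniformity. ∎

## 7 Testing does not change the rate: cheating detection

The upper bound in Theorem 3 follows from Theorem 1, since $A_m^{\rm det}\le A_m$.

For the lower bound, Appendix A proves Lemma 1 under cheating detection with one change. The game is now played in the coordinates $(x,y+1)$, while $G_0$ still lies in $\{y>0\}$ and satisfies (2).

The estimates on $G_0$ in Section 6 are therefore unchanged. Apply Proposition 4 in the coordinates $(\tilde x,\tilde y+\kappa)/(1+\kappa)$. Condition (3) persists by Jensen's inequality, because $r\mapsto(1+\kappa)r/(1+\kappa r)$ is increasing and concave and fixes $1$.

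In these coordinates $\delta_m$ is divided by $1+\kappa$ and the variance by $(1+\kappa)^2$. This gives the stated factor. ∎

## 8 The bound is attained: optimal protocols

We now prove the upper bound in Theorem 1. The idea of using a sharply concentrated kernel of controlled growth appears in [12]. To obtain the exact constant for commitment, we average an identity for conics against Bohman's kernel [17]. All implied constants are uniform for $p$ in compact subsets of $(0,1)$.

We work in the rescaled coordinates and drop the tildes. The weight $t_*$ now changes value at $y=\kappa$. Put
$$x_1=1-\kappa,\qquad\bar y=\kappa p,\qquad d=\kappa(1-p),\qquad c=x_1+d=1-\kappa p,\qquad V=\bar yd.$$

### 8.1 An identity for conics

Write $u=x-x_1$, $w=y-\bar y$ and $\ell=x+y-1=u+w-d$. For $s>0$ define
$$Q_s(x,y)=\ell^2+suw,\qquad R_s(x,y)=-\frac{V\ell}{y\,u\,w\,Q_s}.$$

Fix $x=-\lambda<0$ and put $a=-u=\lambda+x_1$. As a polynomial in $w$, $Q_s$ has two positive roots. They are given by
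$$\zeta:=\frac{w-d-a}{2\sqrt{aw}}=\pm\frac{\sqrt s}2. \tag{9}$$
At either root, $\partial_yQ_s=\ell(w+d+a)/w$. So the residue of $R_s$ in $y$ is
$$\frac V{ya(w+d+a)}>0.$$
Let $h^s_\lambda$ be the positive measure with these two residues as its masses at the two roots.

Similarly, fix $y=-\mu<0$. Then $Q_s$ has two roots with $u>0$, and the residues of $R_s$ in $x$ are $V/\big(y|w|(u+d+|w|)\big)<0$. Let $v_\mu^s$ be the positive measure given by their negatives.

Expand $R_s$ in partial fractions, first in $y$ and then in $x$. At $x=-\lambda$ and $y=-\mu$, this gives
$$\int\frac{h^s_\lambda(dy')}{y'+\mu}=-R_s+\frac{d(x-1)}{y\,u\,Q_s(x,0)}+\frac1w\Big(\frac1u-\frac1{x-c}\Big),$$
$$\int\frac{v^s_\mu(dx')}{x'+\lambda}=R_s+\frac V{u\,y\,w\,(y-\kappa)}=R_s+\frac1u\Big(\frac{1-p}y-\frac1w+\frac p{y-\kappa}\Big).$$
Since $Q_s(x,0)+\kappa(x-1)=u(x-1-s\bar y)$, the sum of the two expressions is
$$\frac p{(x-x_1)(y-\kappa)}+\frac{1-p}y\cdot\frac{x-1-s\bar y}{Q_s(x,0)}-\frac1{(x-c)(y-\bar y)}. \tag{10}$$

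The monic quadratic $Q_s(x,0)$ is positive at $x_1$ and negative at $1+s\bar y$. Consequently
$$\frac{x-1-s\bar y}{Q_s(x,0)}=\int\frac{\xi_s(dx')}{x-x'}$$
for a probability measure $\xi_s$ on two points of $(x_1,\infty)$. Setting $x=0$ gives
$$\int\frac{d\xi_s}{x'}=\frac{1+s\bar y}{1+s\bar yx_1}\le1+s\bar y\kappa.$$

Let $S_s=p[x_1,\kappa]+(1-p)\,\xi_s\otimes[0]$. Then (10) says
$$\int\frac{h^s_\lambda(dy)}{y+\mu}+\int\frac{v^s_\mu(dx)}{x+\lambda}=\int\frac{d(S_s-[c,\bar y])}{(x+\lambda)(y+\mu)}. \tag{11}$$
Using $1/(2x_1)=x_1$, we also obtain
$$\int\frac{t_*}x\,dS_s\le c+Vs. \tag{12}$$

### 8.2 Averaging

Let $\sigma$ be large. Average (11) over $s=4\zeta^2$, where $\zeta$ has the even probability density
$$q(\zeta)=N_\sigma\,e^{-\theta^2}\frac{\cos^2(\sigma\theta/2)}{(\pi^2-\sigma^2\theta^2)^2},\qquad\theta=2\operatorname{arsinh}\zeta.$$
By (9), $d\zeta/dw=(w+d+a)/(4a^{1/2}w^{3/2})$. So the average of $h^s_\lambda$ has the density
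$$f(\lambda,y)=\frac{Vq(\zeta)}{2y(aw)^{3/2}}\qquad(y>\bar y).$$

Next let $g$ be a centered Gaussian with standard deviation $\rho=\sigma^{-2}$. Replace $\lambda$ by $e^{-g}\lambda$ in the averaged identity, multiply by $e^{-g}$, and take expectations. On the measures in the variable $x$, this acts as the random dilation $x\mapsto e^gx$. We obtain
$$\int\frac{\tilde f(\lambda,y)\,dy}{y+\mu}+\int\frac{\tilde v_\mu(dx)}{x+\lambda}=\int\frac{d(S-T)}{(x+\lambda)(y+\mu)}. \tag{13}$$
Here $\tilde f(\lambda,y)=E[e^{-g}f(e^{-g}\lambda,y)]\ge0$, and $\tilde v_\mu$ is a finite positive measure. The measure $S$ is the averaged and dilated $S_s$, and $T$ is the dilated $[c,\bar y]$.

Appendix C proves the following lemma.

**Lemma 5.** The mean $\tau^2$ of $s$ is $(\pi^2+o(1))/\sigma^2$. There is a horizontal measure $h$ with profile $\tilde f(\lambda,y)\,dy$ and total variation $O(\sigma^6e^{\pi\sigma})$.

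Define $v=T-S-h$. By (13) and uniqueness of Stieltjes transforms, the vertical profile of $v$ is $\tilde v_\mu\ge0$. Multiplying by $\mu$ and letting $\mu\to\infty$ shows that the $x$-marginal of $v$ is nonpositive. Its total mass is zero, so this marginal vanishes. Hence $v$ is vertical.

Add to $h$ the horizontal merge of $T$ at its mean. With (12), we then have
$$h+v=[ce^{\rho^2/2},\bar y]-S,\qquad\int\frac{t_*}x\,dS\le e^{\rho^2/2}(c+V\tau^2). \tag{14}$$

### 8.3 Ordering the moves

We use Mochon's catalyst method [9]. Put $R=\sigma^3$ and apply
$$\varphi(z)=\frac{(R+1)z}{R+z}+\frac1R$$
to both coordinates. By fact (c), $h$ stays horizontal and $v$ stays vertical. All mass now lies in $[1/R,R+2]^2$.

We have $\varphi(\kappa)\ge\kappa$ and $1/\varphi(x)\le1/x+1/R$. So the integral in (14) grows by at most $1/R$. The end point becomes some $e=(c,\bar y)+O(1/R)$. We keep the names $h$, $v$ and $S$.

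Let $\Gamma$ be the negative part of $h$, and let $n=1+\lceil R^4\|\Gamma\|\rceil$. Consider the positive measures
$$B_j=\Big(1-\frac jn\Big)S+\frac jn[e]+\frac\Gamma n,\qquad0\le j\le n.$$
Then $B_j+h/n$ is positive and $B_j+h/n+v/n=B_{j+1}$. Thus $2n$ moves lead from $B_0$ to $[e]+\Gamma/n$, where $\Gamma/n$ has mass at most $R^{-4}$.

Three more moves absorb $\Gamma/n$.

1. Raise it, together with mass $R^{-2}$ taken from $e$, to the row $y=R+2$.
2. Merge that row, and raise both remaining points to the column $x=e_x+(R+2)/R^2$.
3. Merge that column.

Normalize the total mass and insert a trivial vertical move at the start. The resulting game has $O(\sigma^{18}e^{\pi\sigma})$ moves and ends at $(c,\bar y)+O(\sigma^{-3})$. It satisfies
$$E_0[t_*/x]\le c+V\tau^2+O(\sigma^{-3}).$$
Multiply $x$ by this last bound and divide $y$ by $\kappa$. Lemma 2 gives a protocol with
$$P^A\le c^2+cV\tau^2+O(\sigma^{-3}),\qquad2P^B-1\le p+O(\sigma^{-3}).$$

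Finally choose $\pi\sigma=\ln m-19\ln\ln m$ and $p=D-\sigma^{-5/2}$. For large $m$, the protocol has at most $m$ commitment messages and $2P^B-1\le D$. Moreover $c^2=(1-\kappa D)^2+o(1/\ln^2m)$ and $cV\tau^2=(C(D)+o(1))/\ln^2m$. This proves Theorem 1. ∎

## 9 Summary and conclusion

For finite-dimensional protocols with perfect correctness, we have shown the following.

- One or two commitment messages give exactly $3/4$, whether or not anonymous states are used.
- Three messages give less than $3/4$.
- With $m$ messages, the optimum exceeds the Chailloux–Kerenidis limit by $(K+o(1))/\ln^2m$.
- Cheating detection changes neither the limit nor the order of convergence.

We have not determined the exact value of $P_3^*$, or the exact second-order constant under cheating detection.

## Appendix A: from protocols to games

We prove Lemma 1. Replace each honest operation by an isometry whose environment stays with its owner. Adam keeps $\mathsf b$ in a qubit used only as a control. Let $Z$ be its Pauli operator, with eigenprojections $\Pi_0,\Pi_1$.

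Let $\psi_0,\psi_1\in\mathcal H^A\otimes\mathcal H^B$ be the honest states at the end of commitment. Preparing the control in $|+\rangle$ does not change Babe's view, and it yields $\Psi=(\psi_0+\psi_1)/\sqrt2$.

**Babe's cheating.** We use Kitaev's semidefinite program [9, 10]. A dishonest Babe holds a purification of Adam's register. Before each of his turns she can therefore produce any extension of his state to the incoming message. At the end she can realize any decomposition $\varrho_++\varrho_-$ of his state into positive operators. The maximum of $\operatorname{tr}Z(\varrho_+-\varrho_-)$ is $2P^B-1$.

The dual program is strictly feasible, so there is no duality gap. Hence there are positive definite operators $Y_j$ on Adam's register after his $j$-th turn $U_j$, with
$$Y_0=\beta,\qquad Y_{j-1}\otimes I\ge U_j^\dagger(Y_j\otimes I)U_j,\qquad Y_{\rm last}\ge\pm Z. \tag{A.1}$$

Write $Y=Y_{\rm last}$ and $B=Y^{-1/2}ZY^{-1/2}$, so that $\|B\|\le1$. Put $Y'=Y^{1/2}|B|Y^{1/2}$. Then $0<Y'\le Y$, and
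$$Y'ZY'=Y^{1/2}|B|B^{-1}|B|Y^{1/2}=Z.$$
Replace $Y$ by $Y'$. This keeps the inequalities between successive turns and gives $ZYZ=Y^{-1}$.

Since $t(y)+t(1/y)=1$, the Hermitian contraction $W=2t(Y)-I$ anticommutes with $Z$. Thus $W=T+T^\dagger$, where $T=\Pi_0W\Pi_1$.

**Adam's cheating.** Define isometries from $\mathcal H^A$ to $\mathcal H^A\oplus\mathcal H^A$ by
$$L_0\phi=\phi\oplus0,\qquad L_1\phi=T\phi\oplus(I-T^\dagger T)^{1/2}\phi.$$
Then $L_0^\dagger L_1=T$. Put $\chi=(L_0\psi_0+L_1\psi_1)/2$.

Suppose Adam ends the commitment with a joint state $\varrho$ on $(\mathcal H^A\oplus\mathcal H^A)\otimes\mathcal H^B$. To open $\mathsf b$, he can apply $L_{\mathsf b}^\dagger$ and continue honestly. The honest opening accepts $\psi_{\mathsf b}$ with certainty, so its acceptance operator dominates $|\psi_{\mathsf b}\rangle\langle\psi_{\mathsf b}|$. His average success is therefore at least
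$$\tfrac12\sum_{\mathsf b}\langle L_{\mathsf b}\psi_{\mathsf b}|\varrho|L_{\mathsf b}\psi_{\mathsf b}\rangle\ge\langle\chi|\varrho|\chi\rangle.$$

Consequently the program that maximizes $\langle\chi|\varrho|\chi\rangle$ has value at most $P^A$. Its dual gives positive definite $X_j$ on Babe's registers. They satisfy $X_0=\alpha$, the analogous inequalities between turns, and $I\otimes X\ge|\chi\rangle\langle\chi|$ for $X=X_{\rm last}$. The last condition says
$$1\ge\langle\chi|I\otimes X^{-1}|\chi\rangle=\langle\Psi|\tfrac12(I+W)\otimes X^{-1}|\Psi\rangle=\langle\Psi|t(Y)\otimes X^{-1}|\Psi\rangle. \tag{A.2}$$

**The game.** At each stage, take the joint spectral distribution of the current $X_j$ and $Y_j$ in the honest state. List these distributions in reverse order. Then (A.2) is (2), and the last distribution is $[\alpha,\beta]$.

The function $f(y)=y/(y+\lambda)$ is operator monotone and operator concave. By the operator Jensen inequality [18] and (A.1),
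$$U_j^\dagger f(Y_j\otimes I)U_j\le f(Y_{j-1}\otimes I).$$
Apply this in each eigenspace of Babe's operator. It shows that Adam's turn, reversed, is a vertical move. Babe's turns are horizontal in the same way. ∎

**Cheating detection.** Replace each $U_j$ by its restriction to the outcome "no abort". This is a contraction that preserves the norm of the honest state. It therefore also preserves the norm of each spectral component on Babe's side.

The program for $2P^B$ has dual conditions $Y_0=1+\beta$ and $Y_{\rm last}\ge I\pm Z$, which we may take strict. Apply the replacement above to $Y=Y_{\rm last}-I$. The operator Jensen inequality holds for contractions because $f(0)=0$. The rest of the proof is unchanged and gives the version used in Section 7.

## Appendix B: security of QBC(G)

We prove Lemma 2. First combine consecutive moves of the same kind.

To obtain finite support, round both coordinates up to a grid of spacing $\eta$. In $G_i$, add a further $\eta(1+j)$ to $x$ and $\eta(1+k)$ to $y$. Here $j$ and $k$ count the horizontal and vertical moves made so far.

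At each move, the extra shift by $\eta$ dominates the rounding. By facts (a) and (c), the result is again a game. Its coordinates are positive, $E_0[t_*/x]$ has not increased, and each coordinate of the end point has grown by at most $(n+2)\eta$. Taking $\eta$ small, it suffices to prove the lemma with $\epsilon=0$ for such games.

Each honest step maps $\Omega_i$ to $\Omega_{i-1}$, so the protocol is correct.

**Concealing.** Adam's contractions satisfy $C^\dagger\hat y_AC\le\hat y_A$. Against any Babe, the expectation of $\hat y_A$ on the branch without abort thus remains at most $\beta$. Adam keeps $y$, and his messages depend on $\mathsf b$ only when $y\ge1$. This event has probability at most $\beta$, so $2P^B-1\le\beta$.

**Binding.** Likewise, against any Adam, Babe's unnormalized state $\varrho$ without abort satisfies $\operatorname{tr}\varrho\hat x_B\le\alpha$ at the end of commitment. On $B$ and the qutrit, define
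$$X_{\mathsf b}=\hat x_B\otimes\big(|2\rangle\langle2|+2|\mathsf b\rangle\langle\mathsf b|\big).$$
The honest state $\psi_{\mathsf b}$ lies in the support of $X_{\mathsf b}$, and
$$\langle\psi_{\mathsf b}|X_{\mathsf b}^{-1}|\psi_{\mathsf b}\rangle=E_0[t_*/x]\le1.$$
Hence $|\psi_{\mathsf b}\rangle\langle\psi_{\mathsf b}|\le X_{\mathsf b}$, and Adam opens $\mathsf b$ with probability at most $\operatorname{tr}\varrho X_{\mathsf b}$. Since $(X_0+X_1)/2=\hat x_B\otimes I$, we get $P^A\le\alpha$. ∎

## Appendix C: the kernel and the size of the moves

We prove Lemma 5, in the notation of Section 8.

**The kernel.** We have
$$b(z):=\frac{\cos(z/2)}{\pi^2-z^2}=\frac1{2\pi}\int_{-1/2}^{1/2}\cos(\pi r)e^{izr}dr.$$
So $b$ is entire and $|b(z)|\le e^{|\operatorname{Im}z|/2}$. Plancherel's theorem gives $\int z^2b^2=\pi^2\int b^2$.

Substitute $z=\sigma\theta$ in the integrals of $q$ and $4\zeta^2q$. Dominated convergence gives $N_\sigma=O(\sigma)$ and $\sigma^2\tau^2\to\pi^2$.

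The function $\theta=2\operatorname{arsinh}\zeta$ is analytic on the plane slit along $\{ir:r\in\mathbb R,\ |r|\ge1\}$, and there $|\operatorname{Im}\theta|<\pi$. Since $|\zeta|\le e^{|\operatorname{Re}\theta|/2}$, on this domain
$$|q(\zeta)|=O\big(\sigma e^{\pi\sigma}(1+|\zeta|)^{-2}\big). \tag{C.1}$$

**Continuation in $\lambda$.** For $\lambda\notin(-\infty,0]$, take the square root of $a=\lambda+x_1$ with positive real part. By (9), $\operatorname{Re}\zeta=0$ only if $|a|=w-d$. In that case $|\zeta|\le\sqrt{|a|/w}<1$. Thus $\zeta$ avoids the slits, and $f(\cdot,y)$ is analytic.

Suppose $|\arg\lambda|\le\pi-\rho$. Then $|\lambda+r|\ge(|\lambda|+r)\sin(\rho/2)$ for every $r\ge0$. For $w>c/2$, apply (C.1) without its decay factor. For $w\le c/2$, use
$$(1+|\zeta|)^{-2}\le\frac{4|a|w}{|\lambda+c-w|^2}.$$
Since $y=\bar y+w$, the two cases give
$$|f(\lambda,y)|=O\Big(\sigma e^{\pi\sigma}\rho^{-5/2}(1+|\lambda|)^{-3/2}\,w^{-1/2}(1+w)^{-2}\Big). \tag{C.2}$$

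**Smoothing.** In the Gaussian integral defining $\tilde f$, shift the contour from $g$ to $g+i\vartheta$, with $|\vartheta|\le\rho$. By Cauchy's theorem, this continues $\tilde f$ analytically to $|\arg\lambda|<\pi+\rho$.

For $|\arg\lambda|\le\pi$, choose $\vartheta=\rho\arg\lambda/\pi$. The argument of $f$ then lies in the sector where (C.2) holds. The modulus of the Gaussian density grows by at most $e^{1/2}$. Hence $\tilde f$ satisfies (C.2), with a larger constant, up to both sides of the negative axis.

Cauchy's formula on a keyhole contour now gives
$$\tilde f(\lambda,y)=-\int_0^\infty\frac{h(x,y)\,dx}{x+\lambda},\qquad h(x,y)=\frac1\pi\operatorname{Im}\tilde f(xe^{i\pi},y).$$
Since $\lambda\tilde f\to0$ as $\lambda\to\infty$, each row of $h$ has integral zero. So $h(x,y)\,dx\,dy$ is horizontal with the required profile. Integrating (C.2) bounds its total variation by $O(\sigma e^{\pi\sigma}\rho^{-5/2})=O(\sigma^6e^{\pi\sigma})$. ∎
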